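# Maximal positive logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah and Väänänen proved that, among logics not required to have negation, there is no strongest one with compactness and the downward Löwenheim–Skolem property. They left open whether there is a maximal one. We settle this question. If sentences must be sets, there is none. If a logic may be any collection of model classes, maximal logics exist. If the Löwenheim–Skolem property is required for countable theories, there is none in either sense. We also classify the extensions of $\Sigma^1_{1,\delta}$ that are maximal on countable structures: they correspond to the fine ultrafilters on the set of countable Scott sets. Finally, we prove a Lindström theorem for $\Sigma^1_{1,\delta}$ on countable structures.

## 1. Introduction

### Previous results

Lindström [9] characterized first-order logic as maximal with compactness and the downward Löwenheim–Skolem property. Without negation, his argument still separates disjoint definable classes by a first-order sentence [4, §1.1], but maximality fails. Both properties hold for $\Sigma^1_1$. They also hold for $\Sigma^1_{1,\delta}=PC_\Delta$, whose sentences are $\exists\bar R\bigwedge\Gamma$, with $\bar R$ a countable list of symbols and $\Gamma$ a countable first-order theory. García-Matos and Väänänen [5] asked what becomes of Lindström's theorem in this setting.

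The best previous result known to me is due to Shelah and Väänänen [11]:

> There are two compact extensions of $\Sigma^1_{1,\delta}$ with the Löwenheim–Skolem property that have no common extension with that property. Hence there is no *strongest* such logic.

They left open whether some extension is *maximal* (their Question 2), and whether $\Sigma^1_1$ or $\Sigma^1_{1,\delta}$ has a Lindström characterization (Question 3). Descriptions of pseudo-elementary classes of other kinds appear in [2, 6].

### Definitions

A *sentence* consists of a countable vocabulary and an isomorphism-closed class of structures for it, called its models. Free variables are treated as constants. A structure for a larger vocabulary satisfies a sentence if its reduct does. "Countable" includes finite, and $\mathfrak c=2^{\aleph_0}$.

A *logic* (a positive logic in [11]) is a collection of sentences that contains the first-order sentences and is closed under $\wedge,\vee,\exists,\forall$, renaming of symbols, and enlargement of the vocabulary. It *has a syntax* if it can be listed as $(\phi_s)$, with $s$ ranging over a class of sets and "$M\models\phi_s$" a class relation. Logics in the literal sense of [9, 11] have a syntax.

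A logic is *compact* if every finitely satisfiable countable set of its sentences has a model. It is *fully compact* if this holds for all sets of sentences. It has *LS* if every satisfiable sentence has a countable model, and *LS$_\omega$* if every satisfiable countable set of sentences does. A *CLS logic* is a compact logic with LS. These are the two conditions of [11].

Write $L\le_c L'$ if each sentence of $L$ has the same countable models as some sentence of $L'$. Write $L\equiv_c L'$ if this holds in both directions. A CLS logic $L$ is *maximal* if it has no proper CLS extension. It is *countably maximal* if $L'\equiv_c L$ for every CLS logic $L'\supseteq L$.

A *Scott set* is a nonempty family of subsets of $\omega$ that is closed under join and Turing reducibility, and contains a path through each infinite binary tree belonging to it. Let $\mathbb S$ be the set of countable Scott sets. A *cone* is a set $\{\mathcal X\in\mathbb S:r\in\mathcal X\}$, where $r\subseteq\omega$. Cones are nonempty, and a countable intersection of cones contains a cone. A proper filter on $\mathbb S$ is *fine* if it contains all cones.

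### New results

In Section 3 we attach to each fine filter $\mathcal F$ an explicit logic $\mathbb L_{\mathcal F}\supseteq\Sigma^1_{1,\delta}$ with LS.

**Theorem A (representation).**

1. Every CLS logic containing $\Sigma^1_{1,\delta}$ is contained in $\mathbb L_{\mathcal U}$ for some fine ultrafilter $\mathcal U$.
2. A logic is compact and has LS$_\omega$ if and only if it is contained in $\mathbb L_{\mathcal F}$ for some countably complete fine filter $\mathcal F$.

**Theorem B (answer to Question 2).**

1. For every fine ultrafilter $\mathcal U$ there is a maximal CLS logic $\mathbb M_{\mathcal U}$ with $\Sigma^1_{1,\delta}\subseteq\mathbb M_{\mathcal U}\subseteq\mathbb L_{\mathcal U}$.
2. Every CLS logic with a syntax has a proper CLS extension with a syntax.
3. Every compact logic $L$ with LS$_\omega$ has two compact extensions with LS$_\omega$ that have no common extension with LS. Both are strictly stronger than $L$ on countable structures. They have a syntax if $L$ does, and are fully compact if $L$ is.

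**Theorem C (classification).**

1. A CLS logic $L\supseteq\Sigma^1_{1,\delta}$ is countably maximal if and only if $L\equiv_c\mathbb L_{\mathcal U}$ for a fine ultrafilter $\mathcal U$, which is then unique. Every $\mathcal U$ arises from a fully compact such $L$ with a syntax.
2. There are $2^{2^{\mathfrak c}}$ fully compact CLS extensions of $\Sigma^1_{1,\delta}$, each with a syntax, no two of which have a common extension with LS. No larger family of CLS extensions of $\Sigma^1_{1,\delta}$ has this property.

Thus B(3) reproduces the Shelah–Väänänen theorem above every compact logic with LS$_\omega$, and C(2) replaces their "two" by the optimal number. Theorem D, stated in Section 7, answers Question 3 for countable structures.

**Substitution.** A *substitution* $I$ replaces the relation symbols of a vocabulary $\tau$ by first-order $\sigma$-formulas, and its function and constant symbols by $\sigma$-terms. It turns a $\sigma$-structure $M$ into a $\tau$-structure $I(M)$ with the same universe. Define $M\models\phi^I$ to mean $I(M)\models\phi$.

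We prove Theorems A–C in two settings at once. The *basic setting* is the one defined above. In the *substitution setting*, all logics must also be closed under $\phi\mapsto\phi^I$. In that setting $\mathbb L_{\mathcal F}$ and $\mathbb M_{\mathcal U}$ are moreover closed under existential second-order quantification.

**Foundations.** Statements about logics with a syntax are theorem schemes of ZFC. An arbitrary logic is a property of classes, and statements about such logics can be read in Kelley–Morse set theory with the choice scheme. Alternatively, admit only structures of size at most some fixed $\mu\ge\beth_\omega$. Then the proof of B(1) takes place in ZFC.

## 2. Saturated structures

We code each countable vocabulary as a subset of a fixed recursive vocabulary. Sets of formulas then become subsets of $\omega$. Two codings of a vocabulary are translated into each other by a single real.

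All assertions about $\mathcal X\in\mathbb S$ will be needed only on a cone. In each argument we therefore assume tacitly that $\mathcal X$ contains the countably many vocabularies, translations and substitutions involved.

A countable structure $M$ is *$\mathcal X$-saturated* if:

- the complete type of every finite tuple of $M$ belongs to $\mathcal X$;
- whenever $p(\bar x,\bar y)\in\mathcal X$ and $p(\bar x,\bar a)$ is finitely satisfiable in $M$, it is realized in $M$.

This notion goes back to Wilmers; see [10] and [8, Ch. 15]. The next fact is standard.

**Fact 1.**

(a) Every consistent theory in $\mathcal X$ has an $\mathcal X$-saturated model.

(b) Elementarily equivalent $\mathcal X$-saturated structures are isomorphic. A countable structure realizing only types in $\mathcal X$ embeds elementarily into the $\mathcal X$-saturated model of its theory.

(c) $\mathcal X$-saturation is preserved by naming finitely many elements, and by substitutions coded in $\mathcal X$, including reducts. A finite structure is $\mathcal X$-saturated for a cone of $\mathcal X$.

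*Proof.* By the tree property, a consistent theory in $\mathcal X$ has a completion in $\mathcal X$. For (a), build an increasing sequence of complete theories in $\mathcal X$, each using finitely many new constants. At each step consider one set $p(\bar x,\bar c)\in\mathcal X$, and realize it by fresh constants if this is consistent. Arrange to consider every such set. The union is a Henkin theory whose canonical model is $\mathcal X$-saturated. Part (b) is the usual back-and-forth argument, and (c) is immediate. ∎

Call a structure *special* if it has size $\beth_\omega$ and is the union of an elementary chain $(M_n)_{n<\omega}$ with each $M_n$ being $\beth_n^+$-saturated.

**Fact 2** (see [3, §5.1]). Every countable theory with an infinite model has a special model. Elementarily equivalent special structures are isomorphic. Special structures are $\omega$-saturated, and remain special under substitutions and under naming finitely many elements.

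Let $r\subseteq\omega$ compute the vocabulary $\tau$. Call a $\tau$-structure *$r$-saturated* if it realizes every finitely satisfiable $p(\bar x,\bar a)$ such that $p(\bar x,\bar y)$ is recursively enumerable in $r$. This is recursive saturation [1] relative to $r$.

Enumerate each such $p$, and let $p^n$ be the conjunction of its first $n$ members. Using new function symbols $\bar g_p$, let $\Theta_{\tau,r}$ be the countable theory
$$\forall\bar y\,\bigl(\exists\bar x\,p^n(\bar x,\bar y)\to p^n(\bar g_p(\bar y),\bar y)\bigr)\qquad(\text{all }p,n).$$
A structure is $r$-saturated exactly when it expands to a model of $\Theta_{\tau,r}$. Moreover, *every* $\tau$-structure expands to a model of any given finite part of $\Theta_{\tau,r}$: let $\bar g_p(\bar a)$ witness the longest relevant $p^n(\bar x,\bar a)$ that is satisfiable.

As in [11], we read a set of reals off a structure. Let $\rho=\{P,f\}$, with $P$ a unary predicate and $f$ a unary function. Let $\iota$ be the sentence
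$$\forall y\,\exists x_0\exists x_1\,\bigl(f(x_0)=f(x_1)=y\wedge\neg P(x_0)\wedge P(x_1)\bigr).$$
It has models of every infinite size and no finite ones. For $M\models\iota$ put
$$\operatorname{code}(a)=\{n:M\models P(f^n(a))\},\qquad \mathcal X(M)=\{\operatorname{code}(a):a\in M\}.$$
Every finite binary string is an initial segment of some code. It follows that
$$M\models\iota\text{ and }M\text{ is }\mathcal X\text{-saturated}\quad\Longrightarrow\quad\mathcal X(M)=\mathcal X.\tag{1}$$

**Lemma 3.** Let $\rho\subseteq\tau$, and let $M\models\iota$ be a countable $r$-saturated $\tau$-structure. Then $r\in\mathcal X(M)\in\mathbb S$, and $M$ is $\mathcal X(M)$-saturated.

*Proof.* We claim that $M$ realizes every finitely satisfiable $p(\bar x,\bar a)$ with $p\le_T r\oplus\operatorname{tp}(\bar b)$ for some $\bar b\in M$. Fix a program computing $p$. Let $q$ consist of the implications $\delta(\bar z)\to\alpha(\bar x,\bar y)$, where $\delta$ is the conjunction recording the answers to the type queries in some computation accepting $\alpha$. Then $q$ is recursively enumerable in $r$. The implications whose antecedents hold of $\bar b$ have exactly the members of $p$ as their consequents. So $q(\bar x,\bar a,\bar b)$ is finitely satisfiable, and any realization of it realizes $p(\bar x,\bar a)$. This proves the claim.

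Apply the claim to the types "$\operatorname{code}(x)=Y$". Since also $\operatorname{code}(b)\le_T\operatorname{tp}(b)$, we get
$$\mathcal X(M)=\{Y:Y\le_T r\oplus\operatorname{tp}(\bar b)\text{ for some }\bar b\in M\}.$$
This is a Turing ideal containing $r$ and all realized types. Applying the claim to "$\operatorname{code}(x)$ is a path through the given tree" shows that it is a Scott set. The claim now also gives $\mathcal X(M)$-saturation. ∎

## 3. The logic of a filter

For a $\tau$-sentence $\phi$, let $T_\phi$ be the set of its first-order consequences in $\tau$. A *test* for $\tau$ is:

- in the basic setting, a complete first-order theory in $\tau\setminus C$, where $C$ is a finite, possibly empty, set of constants;
- in the substitution setting, the empty theory.

For a test $T$ put
$$S(\phi,T)=\{\mathcal X\in\mathbb S:\text{ every }\mathcal X\text{-saturated model of }T_\phi\cup T\text{ satisfies }\phi\}.$$
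For a fine filter $\mathcal F$ define
$$\mathbb L_{\mathcal F}=\{\phi: S(\phi,T)\in\mathcal F\text{ for every test }T\}.$$

Say that a first-order $\tau$-theory $\Gamma$ *controls* $\phi$ if $\phi\models\Gamma$ and, for every test $T$ and $\mathcal F$-almost all $\mathcal X$, every $\mathcal X$-saturated model of $\Gamma\cup T$ satisfies $\phi$.

**Lemma 4.**

(a) If $\Gamma$ controls $\phi$, then every completion of $\Gamma$ has a countable model satisfying $\phi$. Consequently $\Gamma$ is equivalent to $T_\phi$, and $\phi\in\mathbb L_{\mathcal F}$.

(b) If $\phi\in\mathbb L_{\mathcal F}$, then every finite model of $T_\phi$ satisfies $\phi$.

(c) $\mathbb L_{\mathcal F}$ is a logic containing $\Sigma^1_{1,\delta}$. For each logical operation on $\mathbb L_{\mathcal F}$, the first-order consequences of the output are determined by those of the inputs.

(d) A finite set $\Phi\subseteq\mathbb L_{\mathcal F}$ is satisfiable if and only if $\bigcup_{\phi\in\Phi}T_\phi$ is, and then $\Phi$ has a countable model. If $\mathcal F$ is countably complete, the same holds for countable $\Phi$.

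*Proof.* (a) Let $T^*$ be a completion of $\Gamma$. In either setting, for almost all $\mathcal X$, all $\mathcal X$-saturated models of $T^*$ satisfy $\phi$. By fineness, some such $\mathcal X$ contains $T^*$. Apply Fact 1(a).

(b) A finite structure satisfies some test and is $\mathcal X$-saturated on a cone.

(c) Any first-order theory controls its own conjunction. For $\phi,\psi\in\mathbb L_{\mathcal F}$ in the same vocabulary we use the following table.

| Sentence | Controlling theory |
|---|---|
| $\phi\wedge\psi$ | $T_\phi\cup T_\psi$ |
| $\phi\vee\psi$ | $\{\alpha\vee\beta:\alpha\in T_\phi,\ \beta\in T_\psi\}$ |
| $\forall c\,\phi$ | $\{\forall c\,\alpha:\alpha\in T_\phi\}$ |
| $\exists c\,\phi$ | $\{\exists c\,\alpha:\alpha\in T_\phi\}$ |
| $\phi^I$ | $\{\alpha^I:\alpha\in T_\phi\}$ |
| $\exists\bar R\,\phi$ | the members of $T_\phi$ not mentioning $\bar R$ |

In the basic setting, $I$ is only a renaming or an enlargement, and the last row is omitted. Each sentence clearly implies the listed theory, and the first two rows are immediate.

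For the quantifier rows, a test $T$ for $\tau\setminus\{c\}$ is also a test for $\tau$. Take $\mathcal X\in S(\phi,T)$ with $T_\phi\in\mathcal X$. Let $M$ be an $\mathcal X$-saturated model of $T$ and the listed theory. In the universal case, $(M,a)\models T_\phi$ for all $a$. In the existential case, saturation gives one such $a$. By Fact 1(c), each such $(M,a)$ satisfies $\phi$.

For $\phi^I$ use Fact 1(c). In the basic setting, note also that renaming a test, or restricting it to a smaller vocabulary, gives a test.

For the last row, take $\mathcal X\in S(\phi,\emptyset)$ with $T_\phi\in\mathcal X$, and let $M$ be an $\mathcal X$-saturated model of the listed theory. Then $\operatorname{Th}(M)\cup T_\phi$ is consistent and belongs to $\mathcal X$. An $\mathcal X$-saturated model of it satisfies $\phi$, and its reduct is isomorphic to $M$.

This gives $\Sigma^1_{1,\delta}\subseteq\mathbb L_{\mathcal F}$ in the substitution setting. The inclusion follows in the basic setting because $S(\phi,\emptyset)\subseteq S(\phi,T)$.

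(d) Pass to a common vocabulary. The union controls $\bigwedge\Phi$, so (a) applies. ∎

For $B\subseteq\mathbb S$ define the $\rho$-sentence $\chi_B$ by
$$M\models\chi_B\iff M\models\iota,\text{ and either }M\text{ is uncountable or }\mathcal X(M)\in B.$$
The sentence $\chi_B\wedge\chi_{\mathbb S\setminus B}$ has models but no countable ones. This adapts the use of disjoint stationary sets in [11].

**Lemma 5.** If $B\in\mathcal F$, then $\{\iota\}$ controls $\chi_B$. Conversely, if $B\neq\emptyset$ and some $\phi\in\mathbb L_{\mathcal F}$ has the same countable models as $\chi_B$, then $B\in\mathcal F$.

*Proof.* The first assertion follows from (1). For the second, $\phi$ is satisfiable by Fact 1(a) and (1). Fix a completion of $T_\phi$. For almost all $\mathcal X$, its $\mathcal X$-saturated model exists and satisfies $\phi$. Each such $\mathcal X$ belongs to $B$, by (1). ∎

**Lemma 6.** Every fine ultrafilter contains sets $B_n$ $(n<\omega)$ with empty intersection. There are exactly $2^{2^{\mathfrak c}}$ fine ultrafilters.

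*Proof.* We have $|\mathbb S|\le\mathfrak c$. Every cone has size $\mathfrak c$, since its members are countable and cover $\mathcal P(\omega)$.

Inject $\mathbb S$ into $2^\omega$. For each coordinate, take the set in the ultrafilter on which that coordinate is constant. These sets have at most one common point, and a suitable cone omits that point.

By a recursion of length $\mathfrak c$, choose distinct $\mathcal X_{r,\xi}\ni r$ for all $r\subseteq\omega$ and $\xi<\mathfrak c$. Let $h:\mathbb S\to\mathfrak c$ send $\mathcal X_{r,\xi}$ to $\xi$. Then $h$ maps every cone onto $\mathfrak c$, so every ultrafilter on $\mathfrak c$ is the image of a fine ultrafilter. By Pospíšil's theorem, a set of size $\mathfrak c$ carries exactly $2^{2^{\mathfrak c}}$ ultrafilters. ∎

## 4. Proof of Theorem A

The "if" direction of A(2) is Lemma 4(d). For the rest, let $L$ be compact. We treat two cases together.

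- **Case I:** $L$ has LS and contains $\Sigma^1_{1,\delta}$. Here *small* means finite.
- **Case II:** $L$ has LS$_\omega$. Here *small* means countable.

It suffices to prove the following.

**Claim.** The intersection of any small family of sets $S(\phi,T)$, with $\phi\in L$ and $T$ a test, meets every cone.

Indeed, these sets and the cones then extend to an ultrafilter in Case I, and generate a countably complete proper filter in Case II.

Call a theory *admissible* if it is the union of a small subset of $L$ and a countable first-order theory. In both cases, a finitely satisfiable admissible theory has a countable model. If each finite subset has an infinite model, then adding the axioms of infinity gives a model on $\omega$. Superimposing such models gives:

$(*)$ A small union of admissible theories in disjoint vocabularies, each with an infinite model, has a model on $\omega$.

Compactness and the definition of $T_\phi$ also give:

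$(**)$ For $\phi\in L$ and a first-order theory $\Gamma$ in its vocabulary, $\{\phi\}\cup\Gamma$ is satisfiable if and only if $T_\phi\cup\Gamma$ is. In particular, every finite model of $T_\phi$ satisfies $\phi$.

**Step 1.** *If an admissible $\Phi$ has an infinite model, then every cone contains an $\mathcal X$ such that $\Phi$ has an $\mathcal X$-saturated model.*

Write $\iota$ in fresh symbols, and let $\tau$ be the vocabulary of $\Phi\cup\{\iota\}$. Let $r$ compute $\tau$ and the real defining the cone. By $(*)$, the admissible theory $\Phi\cup\{\iota\}\cup\Theta_{\tau,r}$ is finitely satisfiable. Apply Lemma 3 to the $\tau$-reduct of a countable model.

**Step 2.** *Let $T$ be a complete first-order $\sigma$-theory, and let $\psi_1,\dots,\psi_k\in L$ be $\sigma$-sentences. If each $T\cup\{\psi_j\}$ is satisfiable, so is $T\cup\{\psi_1,\dots,\psi_k\}$.*

This is a form of the separation theorem. If $T$ has a finite model, it has only that model up to isomorphism, and we are done. Otherwise rename the theories $T\cup\{\psi_j\}$ into disjoint vocabularies. By $(*)$ and Step 1, their union has an $\mathcal X$-saturated model. Its $k$ reducts, renamed back, are $\mathcal X$-saturated models of $T$. They are therefore isomorphic, and each satisfies all the $\psi_j$.

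**Step 3.** *Let $\phi\in L$, and let $T$ be a test such that $T_\phi\cup T$ has an infinite model. There is an admissible $\Phi$ with an infinite model such that, on a cone, if $\Phi$ has an $\mathcal X$-saturated model then $\mathcal X\in S(\phi,T)$.*

*Basic setting.* Here $T$ is complete in a vocabulary $\sigma$, and $\phi=\phi(\bar c)$ has finitely many additional constants. If there are none, take $\Phi=T\cup\{\phi\}$ and use Fact 1(b).

Otherwise let $\Delta$ be the set of first-order $\sigma$-formulas $\alpha(\bar x)$ such that $T\cup T_\phi\cup\{\alpha(\bar c)\}$ is consistent. With a new predicate $Q$, put
$$\Phi=T\cup\{\forall\bar x\,(\neg Q(\bar x)\vee\phi(\bar x))\}\cup\{\exists\bar x\,(Q(\bar x)\wedge\alpha(\bar x)):\alpha\in\Delta\}.$$
By $(**)$, each sentence $\exists\bar x\,(\phi\wedge\alpha)$ with $\alpha\in\Delta$ holds in a model of $T$. By Step 2, any finitely many hold in one model of $T$. Interpreting $Q$ by $\phi$ shows that $\Phi$ is finitely satisfiable. Its models are infinite, since $T$ is complete and has an infinite model.

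Suppose that $N\models\Phi$ and $(M,\bar a)\models T\cup T_\phi$ are both $\mathcal X$-saturated. The type $p$ of $\bar a$ belongs to $\mathcal X$ and is contained in $\Delta$. Hence $p\cup\{Q(\bar x)\}$ is finitely satisfiable in $N$, and some $\bar b$ realizes it. Then $(N{\restriction}\sigma,\bar b)$ satisfies $\phi$ and is isomorphic to $(M,\bar a)$.

*Substitution setting.* Let $I$ replace each symbol $R(\bar x)$ of $\phi$, including function and constant symbols, by $R'(c,\bar x)$, where the $R'$ and $c$ are new. Let $\Delta$ be the set of first-order sentences $\alpha$ in the vocabulary of $\phi$ such that $T_\phi\cup\{\alpha\}$ has an infinite model. Put
$$\Phi=\{\forall c\,\phi^I\}\cup\{\exists c\,\alpha^I:\alpha\in\Delta\}.$$
Given $\alpha_0,\dots,\alpha_k\in\Delta$, use $(**)$ and $(*)$ to find models $M_j\models\phi\wedge\alpha_j$ on $\omega$. Define $N$ on $\omega$ by $I(N,j)=M_{\min(j,k)}$ for all $j\in\omega$. This shows that every finite subset of $\Phi$ has an infinite model, and hence so does $\Phi$.

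Suppose that $N\models\Phi$ and $M\models T_\phi$ are both $\mathcal X$-saturated. If $M$ is finite, it satisfies $\phi$ by $(**)$. Otherwise the set $\{\alpha^I(c):\alpha\in\operatorname{Th}(M)\}$, viewed as a type in the variable $c$, belongs to $\mathcal X$ and is finitely satisfiable in $N$. If $b$ realizes it, then $M\cong I(N,b)\models\phi$.

**Step 4.** Consider a small family of pairs $(\phi,T)$. If $T_\phi\cup T$ has no infinite model, then $S(\phi,T)=\mathbb S$ by $(**)$, so we discard that pair. Rename the theories given by Step 3 for the other pairs into disjoint vocabularies. Their union is admissible and has an infinite model by $(*)$.

By Step 1, the union has an $\mathcal X$-saturated model with $\mathcal X$ in the prescribed cone and in all the cones from Step 3. This $\mathcal X$ belongs to every $S(\phi,T)$ of the family. ∎

## 5. Proof of Theorem B

### Maximal logics exist

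Let $\mathbb T$ consist of the sentences $\phi$ that hold in all finite models and all special models of $T_\phi$. Repeat the proof of Lemma 4 with "finite or special" in place of "$\mathcal X$-saturated", with Fact 2 in place of Fact 1, and with no tests or filter. It shows that $\mathbb T$ contains $\Sigma^1_{1,\delta}$ and is closed under all the operations in the table.

The logic $\mathbb T$ is compact. Indeed, if $\{\phi_n\}\subseteq\mathbb T$ is finitely satisfiable, then $\bigcup_nT_{\phi_n}$ has a finite or special model, and this model satisfies every $\phi_n$. Therefore
$$\mathbb M_{\mathcal U}=\mathbb L_{\mathcal U}\cap\mathbb T$$
is a CLS logic containing $\Sigma^1_{1,\delta}$.

*Proof of B(1).* Let $L\supseteq\mathbb M_{\mathcal U}$ be a CLS logic. By A(1), $L\subseteq\mathbb L_{\mathcal V}$ for some fine ultrafilter $\mathcal V$. For every $B\in\mathcal U$ we have $\chi_B\in\mathbb M_{\mathcal U}$, so $B\in\mathcal V$ by Lemma 5. Hence $\mathcal V=\mathcal U$.

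It remains to show that $L\subseteq\mathbb T$. Let $\phi\in L$ have vocabulary $\tau$, which we may assume is disjoint from $\rho$. Finite models of $T_\phi$ satisfy $\phi$ by $(**)$. Let $M$ be a special model of $T_\phi$.

By Lemma 6, choose $B_n\in\mathcal U$ with empty intersection. Define the $(\tau\cup\rho)$-sentence $\gamma_n$ by
$$N\models\gamma_n\iff N\models\chi_{B_n}\text{ and }N\text{ is countable or special}.$$
By (1), $\{\iota\}$ controls $\gamma_n$. All special $(\tau\cup\rho)$-models of $\iota$ satisfy $\gamma_n$, and $\iota$ has no finite models. So $\gamma_n\in\mathbb M_{\mathcal U}\subseteq L$.

The theory $\operatorname{Th}(M)\cup\{\iota\}$ is consistent and contains $T_\phi$. By Lemma 4(d), applied in $\mathbb L_{\mathcal U}$, the countable $L$-theory
$$\{\phi\}\cup\operatorname{Th}(M)\cup\{\gamma_n:n<\omega\}$$
is finitely satisfiable. By compactness it has a model $N$. If $N$ were countable, $\mathcal X(N)$ would belong to every $B_n$. So $N$ is special, and $N{\restriction}\tau\cong M$ by Fact 2. Thus $M\models\phi$, and $L=\mathbb M_{\mathcal U}$. ∎

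### No maximal logic has a syntax

*Proof of B(2).* Let $L=(\phi_s)$ be a CLS logic with a syntax. Call a structure *tame* if it is countable, or if no well-ordering of its universe is first-order definable with parameters. Tameness is preserved by substitutions and by naming elements.

Every $r$-saturated structure is tame. To see this, suppose an infinite one has a definable well-ordering $<$. The recursive type "$x$ has infinitely many predecessors" has a least realization $a$. The same type together with $x<a$ is finitely satisfiable, hence realized. This is a contradiction.

For a set $s$, let $t_s$ be the transitive closure of $\{\langle s,\omega_1\rangle\}$. Let $W_s$ be the class of structures $(M,<,E)$ such that $<$ well-orders $M$ and $(M,E)\cong(t_s,\in)$. These classes are nonempty and contain no tame structure. They are pairwise disjoint, because isomorphic transitive sets are equal and $\langle s,\omega_1\rangle$ is the unique element of greatest rank in $t_s$.

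Define an $\{<,E\}$-sentence $\delta$ as follows. It fails in $M$ exactly when, for some index $s$, we have $M\in W_s$ and some expansion of $M$ satisfies $\phi_s$. Any member of $W_s$ shows that $\delta$ is not equivalent to $\phi_s$. Also, $\delta$ holds in every tame structure.

Let $L'$ be the logic generated by $L$ and $\delta$. It is a proper extension of $L$, and finite terms give it a syntax.

For each $\psi\in L'$ there is $\theta\in L$, in the same vocabulary, such that $\psi\models\theta$ and the two agree on tame structures. For $\delta$ take the true sentence. The property passes through the logical operations, since they are monotone and tameness is preserved as noted above.

Countable structures are tame, so $L'$ has LS. Now let $\{\psi_n\}\subseteq L'$ be finitely satisfiable, with total vocabulary $\tau$. Take corresponding $\theta_n\in L$, and let $r$ compute $\tau$. The $L$-theory $\{\theta_n\}\cup\Theta_{\tau,r}$ is finitely satisfiable, so it has a model. The $\tau$-reduct of this model is tame and therefore satisfies every $\psi_n$. So $L'$ is compact. ∎

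### Enlarging the filter

Let $L\subseteq\mathbb L_{\mathcal F}$ be a logic. A *companion* of $\phi$ is a sentence $\theta\in L$ with the same vocabulary, the same uncountable models, and $T_\theta=T_\phi$. Let $L[\mathcal F]$ consist of the members of $\mathbb L_{\mathcal F}$ that have a companion.

**Lemma 7.**

(a) $L[\mathcal F]$ is a logic with LS. It contains $L$ and every $\chi_B$ with $B\in\mathcal F$. It has a syntax if $L$ does.

(b) If $L\supseteq\Sigma^1_{1,\delta}$, then $L[\mathcal F]\equiv_c\mathbb L_{\mathcal F}$.

(c) Suppose $L$ is compact and every countable $L$-theory with an infinite model has an uncountable model. Then $L[\mathcal F]$ is compact. If $L$ is fully compact, so is $L[\mathcal F]$.

*Proof.* (a) The logical operations do not change universes. Together with Lemma 4(c), this shows that applying an operation to companions gives a companion. The sentence $\iota$ is a companion of $\chi_B$. A sentence of $L[\mathcal F]$ can be indexed by an index of a companion together with the set of its models with universe contained in $\omega$.

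(b) Given $\phi\in\mathbb L_{\mathcal F}$, take the sentence whose countable models are those of $\phi$ and whose uncountable models are those of $T_\phi$. It is controlled by $T_\phi$ and has companion $\bigwedge T_\phi$.

(c) Let $\{\phi_i\}\subseteq L[\mathcal F]$ be finitely satisfiable, and countable in the first case. By Lemma 4(d), a set of companions $\{\theta_i\}$ is finitely satisfiable. It has a model that is finite or uncountable. In the first case this is the hypothesis; in the second, if there is an infinite model, add uncountably many distinct constants. An uncountable model satisfies every $\phi_i$ by the definition of a companion. A finite one does so by Lemma 4(b). ∎

*Proof of B(3).* By A(2), $L\subseteq\mathbb L_{\mathcal F}$ for a countably complete fine filter $\mathcal F$. By Lemma 6, $\mathcal F$ is not an ultrafilter. So there is a partition $\mathbb S=B_0\cup B_1$ with neither part in $\mathcal F$. The filter $\mathcal F_i$ generated by $\mathcal F$ and $B_i$ is proper, fine and countably complete.

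By A(2), each $L[\mathcal F_i]$ is compact and has LS$_\omega$. It contains $\chi_{B_i}$, whose class of countable models is not definable in $L$, by Lemma 5. A common extension contains $\chi_{B_0}\wedge\chi_{B_1}$ and so fails LS. Lemma 7 gives the remaining assertions. ∎

**Example 8.** For $L=\Sigma^1_{1,\delta}$ the construction can be made explicit. Take the filter generated by the cones, and let $J$ be the set of countable Scott sets closed under the Turing jump. The sets arithmetical in $r$ form a member of $J$ containing $r$. Iterating the relativized low basis theorem [7] gives a countable Scott set containing $r$ but not $r'$. So both $J$ and its complement meet every cone.

Thus $\chi_J$ and $\chi_{\mathbb S\setminus J}$ each generate a proper, fully compact extension of $\Sigma^1_{1,\delta}$ with LS$_\omega$. These two extensions have no common extension with LS. Both sentences have Borel classes of countable models.

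## 6. Proof of Theorem C

(1) Suppose $L\equiv_c\mathbb L_{\mathcal U}$, and let $L'\supseteq L$ be a CLS logic. By A(1), $L'\subseteq\mathbb L_{\mathcal V}$ for some fine ultrafilter $\mathcal V$. Then $\mathbb L_{\mathcal U}\le_c\mathbb L_{\mathcal V}$, so Lemma 5 gives $\mathcal U\subseteq\mathcal V$. Hence $\mathcal U=\mathcal V$ and $L'\equiv_c L$. The same use of Lemma 5 proves uniqueness.

Conversely, let $L$ be countably maximal, and choose $\mathcal U$ with $L\subseteq\mathbb L_{\mathcal U}$. We check the hypothesis of Lemma 7(c).

Suppose some countable $L$-theory $\Psi$ has an infinite model but no uncountable one. Let $\Phi$ be any countable $L$-theory with an infinite model, and rename $\Psi$ apart from it. By $(*)$ in Case I, $\Phi\cup\Psi$ is finitely satisfiable. It therefore has a model, which must be countable. So $L$ has LS$_\omega$, and B(3) contradicts countable maximality.

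Hence $L[\mathcal U]$ is a CLS extension of $L$, and $L\equiv_cL[\mathcal U]\equiv_c\mathbb L_{\mathcal U}$.

Finally, by Lemma 7, every $\mathcal U$ arises from $\Sigma^1_{1,\delta}[\mathcal U]$, which is fully compact and has a syntax.

(2) If $\mathcal U\ne\mathcal V$, choose $B\in\mathcal U\setminus\mathcal V$. A common extension of $\Sigma^1_{1,\delta}[\mathcal U]$ and $\Sigma^1_{1,\delta}[\mathcal V]$ contains $\chi_B\wedge\chi_{\mathbb S\setminus B}$, so it fails LS. By Lemma 6 this gives a family of size $2^{2^{\mathfrak c}}$. In any larger family, A(1) places two members inside the same $\mathbb L_{\mathcal U}$, which has LS. ∎

**Remark.** Let $\mathcal F$ be generated by the cones. Then $\mathbb L_{\mathcal F}$ is a CLS logic containing the sentence "the universe is countable". All its CLS extensions have LS$_\omega$, so by B(3) none is even countably maximal. Thus maximal CLS logics exist, but not above every CLS logic. In particular, B(1) is not a direct application of Zorn's lemma.

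## 7. A Lindström theorem for $\Sigma^1_{1,\delta}$

We work in the basic setting. A logic is *analytic* if, for each of its sentences, the atomic diagrams of the models on $\omega$ form an analytic set.

A logic $L$ has the *Tarski–Vaught property* if for each $\tau$-sentence $\phi\in L$ there is a countable set $F$ of $\tau$-formulas $\psi(x,\bar y)$ of $L$ such that the following holds.

> Let $N\models\phi$, and let $M\subseteq N$ be a countable substructure. Suppose that whenever $\psi\in F$, $\bar a\in M$ and $N\models\exists x\,\psi(x,\bar a)$, there is $b\in M$ with $N\models\psi(b,\bar a)$. Then $M\models\phi$.

**Theorem D.** The logic $\Sigma^1_{1,\delta}$ is analytic and compact and has the Tarski–Vaught property. Every logic $L$ with these three properties satisfies $L\le_c\Sigma^1_{1,\delta}$.

The logics of Example 8 are analytic. So the Tarski–Vaught property cannot be replaced by LS$_\omega$ here.

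*Proof.* **The three properties hold.** The first two are clear. For the third we use the Henkin argument familiar from the resplendency theorem [1].

Let $\phi=\exists\bar R\bigwedge\Gamma$. Let $F$ consist of the formulas $\exists\bar R\,(\bigwedge\Gamma\wedge\alpha(x,\bar y))$, with $\alpha$ first order in $\tau\cup\bar R$. Let $M\subseteq N$ be as in the definition. Call a first-order $(\tau\cup\bar R)$-sentence with parameters from $M$ *possible* if it holds in some expansion of $N$ satisfying $\Gamma$.

If $\alpha$ is possible, so is one of $\alpha\wedge\beta$ and $\alpha\wedge\neg\beta$. If $\alpha\wedge\exists x\,\beta(x)$ is possible, so is $\alpha\wedge\beta(b)$ for some $b\in M$. We can therefore build a complete Henkin theory, with the elements of $M$ as witnesses, all of whose finite conjunctions are possible. It contains $\Gamma$ and the atomic diagram of $M$. Its canonical model is an expansion of $M$ satisfying $\Gamma$.

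**Saturated models of $T_\phi$ satisfy $\phi$.** Let $L$ have the three properties. Closing a countable substructure under witnesses shows that $L$ has LS$_\omega$. By A(2), $L\subseteq\mathbb L_{\mathcal F}$ for a countably complete fine filter $\mathcal F$.

Fix $\phi\in L$ and its set $F$. Let $r$ compute $\tau$ and every $T_\psi$ with $\psi\in F$. We claim:
$$\text{every countable }r\text{-saturated model }M\text{ of }T_\phi\text{ satisfies }\phi.\tag{2}$$

The theory $T=\operatorname{Th}(M)$ is a test for $\phi$ and for each $\psi\in F$. Choose $\mathcal X\in S(\phi,T)\cap\bigcap_{\psi\in F}S(\psi,T)$ containing all types realized in $M$. By Fact 1, $M$ has an $\mathcal X$-saturated elementary extension $N$. Then $N\models\phi$, and in $N$ each $\psi\in F$ is equivalent to $\bigwedge T_\psi$.

Suppose $N\models\exists x\,\psi(x,\bar a)$ with $\psi\in F$ and $\bar a\in M$. Then $T_\psi(x,\bar a)$ is finitely satisfiable in $M$, so some $b\in M$ realizes it. It follows that $N\models\psi(b,\bar a)$. The Tarski–Vaught property now gives (2).

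**Defining $\phi$.** Take new constants $c_n$ $(n<\omega)$ and enumerate the atomic sentences of $\tau\cup\{c_n:n<\omega\}$. For $s\in2^n$, let $\beta_s$ say that the first $n$ of them have truth values $s$. By analyticity there is a tree $\mathsf T$ on $2\times\omega$ whose branches project onto the set of diagrams of models of $\phi$ on $\omega$.

Let $\theta\in\Sigma^1_{1,\delta}$ assert that there are distinct elements $c_n$, a unary function $h$, and functions $\bar g_p$ satisfying:

(i) $T_\phi$;

(ii) $\neg\bigl(\beta_s\wedge\bigwedge_{i<n}h(c_i)=c_{t(i)}\bigr)$, for every $n$ and every $(s,t)\in(2^n\times\omega^n)\setminus\mathsf T$;

(iii) $\forall u\,\forall\bar y\,\Bigl(\bigl(\bigwedge_{i<n}u\ne c_i\wedge\exists\bar x\,p^n(\bar x,\bar y)\bigr)\to p^n(\bar g_p(u,\bar y),\bar y)\Bigr)$, for all $p,n$ as in $\Theta_{\tau,r}$.

A countably infinite model of $\phi$ satisfies $\theta$. Let the $c_n$ enumerate it, and let $h$ code a branch above its diagram. For $u=c_m$, the axioms (iii) constrain $\bar g_p(u,\cdot)$ only when $n\le m$, so they can be met.

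Conversely, let $M\models\theta$ be countable. If the $c_n$ exhaust $M$, then (ii) gives a branch above its diagram, so $M\models\phi$. Otherwise fix an element $u$ different from all the $c_n$. Then (iii) shows that $M$ is $r$-saturated, and $M\models\phi$ by (2).

Finally, let $\theta'\in\Sigma^1_{1,\delta}$ say that $T_\phi$ holds and the structure expands to a model of $\Theta_{\tau,r}$. It holds in all finite models of $\phi$, and by (2) its countable models satisfy $\phi$. Therefore $\phi$ and $\theta\vee\theta'$ have the same countable models. ∎

Theorem D concerns countable structures only. Question 3 of [11] for arbitrary structures is not settled here.
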